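\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bk}{{\bf k}}
\newcommand{\br}{{\bf r}}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\intk}{\int\!\frac{d^3k}{(2\pi)^3}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Radiation made of Deformed Oscillators: Exact Commutators, Infinite Volume Limit and Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the theory of transverse radiation whose modes are q-deformed oscillators. The commutators of all field components are found exactly, with the time dependence generated by the deformed Hamiltonian. For homogeneous states of independent modes, including the vacuum and the thermal states, every correlation function converges at infinite volume to that of an explicit generalized free field with propagation speeds $c\cosh(n+1)\gamma$, where $\gamma=|\ln q|$ and $n=0,1,\dots$. In the vacuum the deformation only rescales the speed of light. No other homogeneous state of finite photon density has a light cone of any speed. At nonzero temperature the commutator has a spacelike tail of order $1/(\rho^3\ln\rho)$ at distance $\rho$, and we compute its coefficient, which is periodic in $\ln\rho$. For a wide class of deformations we show that the oscillators must be undeformed if one component of the electric field commutator vanishes on one open region of spacetime at one nonzero temperature.
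\end{abstract}

\maketitle

\section{Introduction}

Free radiation in a box is a collection of independent oscillators, one for each wave vector and polarization. Its field commutators vanish off the light cone through a cancellation among infinitely many modes. Any change in the oscillators puts this cancellation at risk.

A much studied change is the q-oscillator of Biedenharn and Macfarlane \cite{BM}. Man'ko and collaborators interpreted it as an oscillator whose frequency depends on its energy \cite{Manko1,Manko2}, and constructed a classical wave equation whose velocity depends on the initial data \cite{Manko3}. Bezerra, Curado and Rego-Monteiro solved the Heisenberg equations of a deformed scalar field in a box. Their propagator depends on the number operators and calls for a modified Wick expansion \cite{BCR}. Time correlation functions of a deformed Bose gas were studied in Ref.~\cite{GKT}. Finkelstein found a violation of causality in a different scheme, in which q-commutators are imposed directly on a continuum of modes \cite{Fink}.

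Our starting point is the work of Narayana Swamy \cite{Swamy}, who built transverse radiation from q-oscillators and obtained its Hamiltonian and momentum. Using harmonic time dependence, he expressed the electric field commutator as an operator valued mode sum. He evaluated one component for special polarization vectors, assuming that the number operator does not depend on the wave vector. The outcome was a rescaling of Planck's constant, and the general case was left open.

We therefore ask what field these oscillators define when the box is removed, and whether that field is causal. The mode by mode solution of the Heisenberg equations is known \cite{Manko1,BCR}, and our passage to infinite volume adapts the method of the noncommutative central limit theorem \cite{GvW,GVV}. To our knowledge, the limiting field (Result 1) and the determination of its causal properties (Results 2--4) are new. General restrictions placed by microcausality on dispersion laws are derived in Refs.~\cite{BE,CMM,PS}. Here every dispersion branch is linear, and the main obstruction to causality lies in the weights of the branches.

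Sec.~II sets up the formalism for a general deformation. Sec.~III treats the Hamiltonian and gives the exact commutator in a box. Sec.~IV uses the momentum to define homogeneous states. In Sec.~V we take the infinite volume limit and carry out the polarization sums. Sec.~VI determines when the commutator is causal, and Sec.~VII computes its thermal tail. Sec.~VIII collects our conclusions.

\section{The Formalism}

We use Gaussian units with $\hbar=c=k_B=1$ and a periodic box of volume $V=L^3$, $L\ge1$. A mode is a pair $s=(\bk,\lambda)$ with $\bk\in(2\pi/L)\mathbb Z^3$, $k=|\bk|\neq0$ and $\lambda=1,2$. The letters $C,\mu$ denote positive constants which may change from line to line. The theory rests on three premises.

1. Operators of different modes commute. Each mode has number states $|n\rangle$, a number operator $N$ and an annihilation operator $b$, with
\begin{equation}\label{F}
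b|n\rangle=\sqrt{F_n}\,|n-1\rangle,\qquad F_0=0,\quad F_1=1,\quad F_n\le F_{n+1}\le CF_n\quad(n\ge1).
\end{equation}
The ordinary oscillator has $F_n=n$. The q-oscillator, for $q>0$ and $q\ne1$, has
\begin{equation}
F_n=[n]=\frac{\sinh n\gamma}{\sinh\gamma},\qquad \gamma=|\ln q|.
\end{equation}

2. The Hamiltonian, with the zero point energy removed, is
\begin{equation}
H=\sum_s k\,h_{N_s},\qquad h_0=0,\qquad v_n\equiv h_{n+1}-h_n>0 .
\end{equation}
Operators evolve according to $b_s(t)=e^{iHt}b_se^{-iHt}$.

3. The six components $\Phi_a$ of $({\bf E},{\bf B})$ are
\begin{equation}\label{field}
\Phi_a(\br,t)=i\sum_s\sqrt{\frac{2\pi k}{V}}\;e_s^a\left\{b_s(t)e^{i\bk\cdot\br}-b_s^\dagger(t)e^{-i\bk\cdot\br}\right\},
\qquad e_s=({\bm\varepsilon}_s,\ \hat\bk\times{\bm\varepsilon}_s).
\end{equation}
Here ${\bm\varepsilon}_{\bk,1}$ and ${\bm\varepsilon}_{\bk,2}$ are any real orthonormal transverse vectors which are continuous in $\bk$ almost everywhere.

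Expectation values of products of smeared fields are defined by keeping finitely many modes and then removing this cutoff. The estimates of Sec.~V show that the sums involved converge absolutely.

\section{The Hamiltonian}

The field energy found in Ref.~\cite{Swamy} is $\frac12\sum_sk([N_s+1]+[N_s])$. It corresponds to
\begin{equation}\label{qfield}
F_n=[n],\qquad h_n=\tfrac12([n+1]+[n]-1),\qquad v_n=\tfrac12([n+2]-[n])=\cosh(n+1)\gamma .
\end{equation}
We call this case the \emph{q-field}.

Since $H$ is diagonal in the number states, we have for any deformation
\begin{equation}\label{bt}
b(t)=\sum_{n\ge0}\sqrt{F_{n+1}}\;e^{-iv_nkt}\,|n\rangle\langle n+1| .
\end{equation}
The harmonic time dependence $be^{-ikt}$ of Ref.~\cite{Swamy} is therefore not the one generated by the deformed field energy. It belongs to the choice $h_n=n$, which our formalism also includes.

Put $\brho=\br-\br'$, $\rho=|\brho|$ and $\tau=t-t'$. Multiplying the matrices (\ref{bt}) gives
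\begin{align}
D&\equiv[b(t),b^\dagger(t')]=F_{N+1}e^{-iv_Nk\tau}-F_Ne^{-iv_{N-1}k\tau},\\
M&\equiv[b(t),b(t')]=\left\{e^{-ik(v_Nt+v_{N+1}t')}-e^{-ik(v_Nt'+v_{N+1}t)}\right\}b^2 ,
\end{align}
where the second term of $D$ is absent for $N=0$. Hence the exact commutator in the box is
\begin{equation}\label{box}
[\Phi_a(\br,t),\Phi_b(\br',t')]=\frac{2\pi}{V}\sum_sk\,e_s^ae_s^b\left\{D_se^{i\bk\cdot\brho}-M_se^{i\bk\cdot(\br+\br')}-{\rm h.c.}\right\}.
\end{equation}
For $h_n=n$ the operator $M$ vanishes, and the electric components reduce to the mode sum of Ref.~\cite{Swamy}.

\section{Momentum and Homogeneous States}

Translations of the fields (\ref{field}) are generated by $\sum_s\bk N_s$. In a translation invariant state the reduced density matrix of mode $s$ commutes with $e^{i\bk\cdot{\bf a}N_s}$ for every vector ${\bf a}$. Since $\bk\neq0$, it is diagonal.

We call a family of states, one for each $L$, a \emph{homogeneous state} if it has the following properties. Each member is translation invariant. The probability that $N_s=n$ is a function $p_n(\bk,\lambda)$ which is independent of $L$ and continuous in $\bk$ almost everywhere. For all $\bk\ne0$ these functions form a probability distribution in $n$ and obey
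\begin{equation}\label{mom}
\sum_np_nF_{n+1}^m\le C_m(1+k^{-m-1}),\qquad m=1,2,\dots .
\end{equation}
The state may be anisotropic or polarized, and its modes may be correlated. If they are independent we call it a \emph{product state}.

In a homogeneous state we have
\begin{equation}\label{w}
\langle M\rangle=0,\qquad \langle D\rangle=\sum_{n\ge0}w_ne^{-iv_nk\tau},\qquad w_n\equiv F_{n+1}(p_n-p_{n+1}).
\end{equation}
Eq.~(\ref{mom}) with $m=2$ gives the two bounds
\begin{equation}\label{wbound}
\sum_n|w_n|\le C(1+k^{-3/2}),\qquad |w_n|\le\frac{C(1+k^{-3})}{F_{n+1}},
\end{equation}
the first by the Schwarz inequality.

The vacuum, with $p_0=1$, is a homogeneous product state. To treat thermal states, we call a deformation \emph{regular} if
\begin{equation}\label{reg}
v_n\ge v_*>0\quad(n\ge0),\qquad F_{n+1}+v_n\le Ch_n\quad(n\ge1).
\end{equation}
When $H$ is the field energy, $h_n=\frac12(F_{n+1}+F_n-1)$, the second condition follows from Eq.~(\ref{F}), and the first asks only that $F_{n+2}-F_n$ stay away from zero. In particular the q-field is regular.

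The Gibbs state at temperature $1/\beta$ is the product state with
\begin{equation}\label{gibbs}
p_n=\frac{e^{-\beta kh_n}}{Z(\beta k)},\qquad Z(x)=\sum_{n\ge0}e^{-xh_n}.
\end{equation}
For a regular deformation $1\le Z(x)\le1+1/(v_*x)$. Using $h^me^{-xh/2}\le C_mx^{-m}$ with $x=\beta k$, we find
\begin{equation}
\sum_np_nF_{n+1}^m\le1+C_mx^{-m}Z(x/2),
\end{equation}
which implies Eq.~(\ref{mom}). All these Gibbs states are thus homogeneous product states. The combination $F_n=[n]$, $h_n=n$ is not regular, and in its Gibbs state $\langle bb^\dagger\rangle$ is infinite for $\beta k\le\gamma$.

\section{The Infinite Volume Limit and Polarization Sums}

Fix a homogeneous product state, times $t_1,\dots,t_l$ and real Schwartz functions $f_j^a(\br)$. The smeared fields have the form
\begin{equation}
X_j=\sum_a\int d^3r\,f_j^a(\br)\Phi_a(\br,t_j)=\sum_sX_{j,s},\qquad
X_{j,s}=V^{-1/2}\{\eta_{j,s}b_s(t_j)+{\rm h.c.}\},
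\end{equation}
where $\eta_{j,s}/\sqrt k$ is bounded and decreases rapidly with $k$.

Consider one mode first. Its density matrix is diagonal, so a product of an odd number of the $X_{j,s}$ has zero mean. In a product of $2m$ factors only the terms with $m$ creation operators contribute. Starting from $|n\rangle$ they never pass above level $n+m$, so their diagonal elements are bounded by $F_{n+m}^m\le C_mF_{n+1}^m$. Eq.~(\ref{mom}) then gives
\begin{equation}\label{one}
|\langle X_{j_1,s}\cdots X_{j_{2m},s}\rangle|\le C\,V^{-m}G(k),\qquad G(k)=\frac1{k(1+k)^3}.
\end{equation}
Both $G$ and $G^2$ are integrable in three dimensions. Also $G(k)\le G(k'/2)$ for every $\bk'$ in the lattice cell centered at $\bk\neq0$. Hence $V^{-1}\sum_sG$ and $V^{-1}\sum_sG^2$ are bounded uniformly in $L$.

Now expand $\langle X_1\cdots X_l\rangle$ as a sum over modes $s_1,\dots,s_l$, and group the terms by the partition of $\{1,\dots,l\}$ into blocks of equal modes. Each term factorizes over the blocks, with the order inside each block retained. Partitions with an odd block give zero. A block of size $2m$, summed over its mode, is $O(V^{1-m})$ by Eq.~(\ref{one}). Thus all partitions other than pairings contribute $O(1/V)$. In a pairing we may drop the condition that different pairs carry different modes, at a cost of at most $CV^{-2}\sum_sG^2=O(1/V)$. We obtain
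\begin{equation}\label{wick}
\langle X_1\cdots X_l\rangle=\sum_{\rm pairings}\ \prod_{(i<j)}\langle X_iX_j\rangle+O(1/V).
\end{equation}
The order of the error is sharp for the q-field. Indeed, in the vacuum
\begin{equation}
\langle X^4\rangle-3\langle X^2\rangle^2=(F_2-2)V^{-2}\sum_s|\eta_s|^4,\qquad F_2=2\cosh\gamma .
\end{equation}

It remains to take the limit of the two point function. By Eq.~(\ref{bt}),
\begin{equation}
\langle b(t)b^\dagger(t')\rangle=\sum_nF_{n+1}p_ne^{-iv_nk\tau},\qquad
\langle b^\dagger(t)b(t')\rangle=\sum_nF_{n+1}p_{n+1}e^{iv_nk\tau}.
\end{equation}
These sums are continuous at every $\bk\ne0$ where all the $p_n$ are. To see this, note that pointwise convergence of probability distributions implies convergence in $\ell^1$. The Schwarz inequality and Eq.~(\ref{mom}) with $m=2$ then allow the weight $F_{n+1}$ to be included. Thus $\langle X_iX_j\rangle$ is a Riemann sum of an almost everywhere continuous function bounded by $CG$, and dominated convergence turns it into an integral. The same argument applies to the mean of Eq.~(\ref{box}), which involves one mode at a time and needs no independence. We have established the following.

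\medskip
\noindent{\bf Result 1.} \emph{For any deformation of Sec.~II and any homogeneous product state, all correlation functions of the smeared fields converge as $L\to\infty$. The limits obey the ordinary Wick rule, with two point function}
\begin{equation}\label{two}
\langle\Phi_a(\br,t)\Phi_b(\br',t')\rangle=2\pi\intk k\sum_\lambda e_s^ae_s^b\sum_{n\ge0}F_{n+1}\left(p_ne^{i\theta_n}+p_{n+1}e^{-i\theta_n}\right),
\end{equation}
\emph{where $\theta_n=\bk\cdot\brho-v_nk\tau$. Consequently, inside every correlation function the commutator is the c-number}
\begin{equation}\label{comm}
[\Phi_a(\br,t),\Phi_b(\br',t')]=4\pi i\intk k\sum_\lambda e_s^ae_s^b\sum_{n\ge0}w_n(\bk,\lambda)\sin\theta_n .
\end{equation}
\emph{In a homogeneous state with correlated modes, Eq.~(\ref{comm}) still gives the limit of the mean commutator.}
\medskip

The integrals are distributions in $\brho$ for each $\tau$. The limit is a generalized free field \cite{Greenberg}, though in general not a Lorentz covariant one. In a Gibbs state $F_{n+1}p_{n+1}=w_n/(e^{\beta kv_n}-1)$. Eq.~(\ref{two}) then describes a superposition of ordinary thermal radiation fields with speeds $v_n$ and positive weights $w_n(k)$.

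We turn to the polarization sums. With $P_{ij}=\delta_{ij}-k_ik_j/k^2$, any two quantities $O_1,O_2$ satisfy
\begin{equation}
\sum_\lambda\varepsilon_\lambda^i\varepsilon_\lambda^jO_\lambda=\tfrac12(O_1+O_2)P_{ij}+\tfrac12(O_1-O_2)(\varepsilon_1^i\varepsilon_1^j-\varepsilon_2^i\varepsilon_2^j).
\end{equation}
In the box, $O_1$ and $O_2$ are different operators and the choice of basis matters. In Eqs.~(\ref{two}) and (\ref{comm}) they are numbers, which are equal if $p_n$ does not depend on $\lambda$. The basis then drops out of all correlation functions. If $p_n$ depends on $k$ alone, we find
\begin{align}
[E_i,E_j]&=[B_i,B_j]=4\pi i\,(\partial_i\partial_j-\delta_{ij}\nabla^2)\,\Delta,\label{EE}\\
[E_i,B_j]&=-4\pi i\,\epsilon_{ijl}\,\partial_l\intk e^{i\bk\cdot\brho}\sum_nw_n\cos v_nk\tau,\label{EB}\\
\Delta(\brho,\tau)&=-\intk\frac{e^{i\bk\cdot\brho}}{k}\sum_nw_n\sin v_nk\tau .\label{Delta}
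\end{align}
Here the arguments of the fields are those of Eq.~(\ref{comm}), and derivatives act on $\brho$. Eq.~(\ref{wbound}) ensures convergence at $k=0$.

In the vacuum $w_n=\delta_{n0}$, and $\Delta$ becomes
\begin{equation}\label{D0}
\Delta_0=-\frac1{4\pi\rho}\{\delta(\rho-v_0\tau)-\delta(\rho+v_0\tau)\}.
\end{equation}
All vacuum correlation functions are those of the Maxwell field with $t$ replaced by $v_0t$. For the q-field, light travels at the speed $\cosh\gamma$ and the equal time commutators are undeformed. With harmonic time dependence, no trace of $q$ remains in the vacuum correlation functions. The constant rescaling of $\hbar$ found in Ref.~\cite{Swamy} requires the same nonzero occupation at every $\bk$, and hence an infinite photon density.

\section{Commutation Relations and Causality}

\subsection{Homogeneous states of the q-field}

Take any homogeneous state of the q-field and put $\bar w_n(\bk)=\sum_\lambda w_n(\bk,\lambda)$. By Result 1, the mean of $-i\sum_j[E_j,E_j]$ tends to
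\begin{equation}\label{K}
K(\brho,\tau)=4\pi\intk k\sum_n\bar w_n(\bk)\sin\theta_n .
\end{equation}
Suppose that for some $R,u\ge0$ and all $\tau\ge0$,
\begin{equation}\label{cone}
K(\brho,\tau)=0\qquad\text{in the region }\rho>R+u\tau .
\end{equation}

Choose a real, smooth, nonzero function $\chi$ of compact support and let $f=\nabla^2\chi$. Its Fourier transform $\hat f$ is $O(k^2)$ at the origin. Being analytic, it is nonzero almost everywhere. The spatial convolution of $K$ with $f$ is
\begin{equation}\label{Kf}
K*f=\sum_n\im\psi_n(\brho,v_n\tau),\qquad
\psi_n(\brho,t)=4\pi\intk k\,\bar w_n\hat f\,e^{i(\bk\cdot\brho-kt)} .
\end{equation}
The $L^2$ norm $\|\psi_n\|$ does not depend on $t$. By Eq.~(\ref{wbound}) it is at most $C/[n+1]$, which is summable.

We need two standard properties of such wave packets as $t\to\infty$. First, for every $\delta>0$ the norm of $\psi_n$ outside the shell $|\rho/t-1|<\delta$ tends to zero. Outside the shell the gradient of the phase satisfies $|\brho-t\hat\bk|\ge\mu(\rho+t)$. For a smooth amplitude with compact support away from $\bk=0$, repeated integration by parts therefore gives decay faster than any power of $\rho+t$. Such amplitudes are dense in $L^2$, so the property holds in general.

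Second, $\|\im\psi_n\|^2\to\frac12\|\psi_n\|^2$. The difference of the two sides is $-\frac12{\rm Re}\int\psi_n^2\,d^3\rho$. In momentum space this is the integral of an $L^1$ function against $e^{-2ikt}$, which tends to zero by the Riemann--Lebesgue lemma.

Now fix $n$ with $v_n>u$. Choose $\delta$ so small that the interval $[v_n-\delta,v_n+\delta]$ contains neither $u$ nor any other $v_m$. For large $\tau$, Eq.~(\ref{cone}) makes $K*f$ vanish in the shell $|\rho/\tau-v_n|<\delta$. On the other hand, the two properties and dominated convergence in Eq.~(\ref{Kf}) show that its norm in this shell tends to $\|\psi_n\|/\sqrt2$. Hence $\bar w_n=0$ almost everywhere.

The speeds increase with $n$, so $\sum_\lambda p_n$ is constant in $n$ from the first index with $v_n>u$ onwards. Since it is summable, it vanishes there. In particular, only finitely many levels are occupied.

Suppose further that $R=0$ and that the photon density $(2\pi)^{-3}\int d^3k\sum_{\lambda,n}np_n$ is finite. The distribution $\partial_\tau K(\brho,0)$ is supported at the origin, so its Fourier transform is a polynomial. By Eq.~(\ref{K}) this transform is the even part of $-4\pi k^2\sum_nv_n\bar w_n$. From Eq.~(\ref{qfield}) we have
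\begin{equation}
\sum_nv_nw_n=\sum_np_n(F_{n+1}v_n-F_nv_{n-1})=\sum_np_n\cosh(2n+1)\gamma .
\end{equation}
Subtracting the vacuum contribution, which is a multiple of $k^2$, we see that
\begin{equation}
Q(\bk)=k^2\sum_\lambda\sum_{n\ge1}\{p_n(\bk,\lambda)+p_n(-\bk,\lambda)\}\{\cosh(2n+1)\gamma-\cosh\gamma\}
\end{equation}
agrees almost everywhere with a polynomial. The sum is finite and so is the photon density, hence $Q/k^2$ is integrable over all $\bk$. Only the zero polynomial has this property. Every term of $Q$ is nonnegative, so $p_n=0$ for $n\ge1$. We may summarize as follows.

\medskip
\noindent{\bf Result 2.} \emph{If a homogeneous state of the q-field satisfies Eq.~(\ref{cone}), then $p_n=0$ almost everywhere for every $n$ with $\cosh(n+1)\gamma>u$. No homogeneous state is therefore causal with respect to the undeformed speed $u=1$. If the photon density is finite and Eq.~(\ref{cone}) holds with $R=0$ and any finite $u$, then $p_0=1$ almost everywhere, as in the vacuum.}
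\medskip

The vacuum itself satisfies Eq.~(\ref{cone}) with $R=0$ and $u=\cosh\gamma$, by Eq.~(\ref{D0}).

\subsection{Thermal states of a general deformation}

One might hope that some other deformation avoids these difficulties. Consider any regular deformation in a Gibbs state. Collecting the coefficient of each Boltzmann factor, we write
\begin{equation}\label{U}
\sum_nw_n\sin v_nk\tau=\sin v_0k\tau+\frac{U(k,\tau)}{Z(\beta k)},\qquad
U=\sum_{n\ge1}e^{-\beta kh_n}g_n(k\tau),
\end{equation}
where
\begin{equation}\label{g}
g_n(y)=F_{n+1}\sin v_ny-F_n\sin v_{n-1}y-\sin v_0y .
\end{equation}
For $n\ge1$ we have $v_0,v_{n-1}\le h_n$. Together with Eq.~(\ref{reg}), this gives for complex $y$
\begin{equation}\label{gb}
|g_n(y)|\le Ch_n\,e^{Ch_n|\im y|}.
\end{equation}
If $k>0$ and $|\im\tau|$ is small enough, we may use $h_n\ge nv_*$ to obtain
\begin{equation}\label{Ub}
|U|\le C\sum_{n\ge1}h_ne^{-\beta kh_n/2}\le\frac Ck\sum_{n\ge1}e^{-\beta kv_*n/4}\le\frac C{k^2}\,e^{-\beta v_*k/8}.
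\end{equation}
According to Eq.~(\ref{EE}), $[E_i,E_j]$ is the vacuum commutator plus
\begin{equation}\label{T}
T_{ij}(\brho,\tau)=-4\pi i\intk k\,P_{ij}\,e^{i\bk\cdot\brho}\,\frac{U(k,\tau)}{Z(\beta k)} .
\end{equation}
By Eq.~(\ref{Ub}) and $Z\ge1$, this integral converges uniformly for complex $\brho,\tau$ with small imaginary parts. Thus $T_{ij}$ is real analytic on all of spacetime.

Suppose that one component $[E_i,E_j]$ vanishes on a nonempty open set. The vacuum commutator is supported on the surface $\rho=v_0|\tau|$. Hence $T_{ij}$ vanishes on a nonempty open set, and by analyticity it vanishes everywhere. Since $P_{ij}\ne0$ almost everywhere, Fourier inversion and continuity give $U(k,\tau)=0$ for all $k>0$ and all real $\tau$.

Put $\tau=y/k$ with $y$ fixed. Then $\sum_{n\ge1}e^{-\beta kh_n}g_n(y)=0$ for all $k>0$. The $h_n$ increase strictly, so the first nonzero coefficient would dominate as $k\to\infty$. All the $g_n(y)$ must therefore vanish. Summing Eq.~(\ref{g}) from $1$ to $n$ yields
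\begin{equation}
F_{n+1}\sin v_ny=(n+1)\sin v_0y\qquad\text{for all real }y .
\end{equation}
Comparing maxima gives $F_{n+1}=n+1$, and comparing slopes at $y=0$ then gives $v_n=v_0$. Conversely, these values make $U$ vanish. We arrive at the following alternative.

\medskip
\noindent{\bf Result 3.} \emph{Take a regular deformation at any temperature $0<1/\beta<\infty$. The commutator $[E_i,E_j]=[B_i,B_j]$ differs from its vacuum value by a real analytic function. Either $F_n=n$ and $h_n=nv_0$ for all $n$, so that the field is the Maxwell field with light speed $v_0$, or the support of every component of this commutator is the whole of spacetime.}
\medskip

The failure is already visible at equal times when $F_n$ is deformed. At $\tau=0$ the sum in Eq.~(\ref{EB}) is $1+\sum_{n\ge1}p_n(F_{n+1}-F_n-1)$, and the second term obeys the bound (\ref{Ub}). The same argument shows that if $[E_1,B_2]$ at $\tau=0$ vanishes on a nonempty open region of space, then $F_n=n$ for all $n$.

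\section{The Thermal Commutator at Large Distances}

We now compute the size of the violation for the q-field. We fix $\gamma$, $\beta$ and a real $\tau$, on which the constants may depend, and let $\rho\to\infty$. For $\rho>v_0|\tau|$ the vacuum term is absent, and Eqs.~(\ref{Delta}) and (\ref{U}) give
\begin{equation}\label{I}
\Delta=-\frac{I(\rho)}{2\pi^2\rho},\qquad I(\rho)=\int_0^\infty dk\,\sin k\rho\;\frac{U(k,\tau)}{Z(\beta k)} .
\end{equation}

Introduce $\xi_n=\frac12e^{(n+1)\gamma}$ for all integers $n$, and $\alpha=1/(e^\gamma-1)$. For $n\ge0$, Eq.~(\ref{qfield}) implies
\begin{equation}\label{asym}
F_{n+1}=\frac{\xi_n}{\sinh\gamma}+O(1),\quad v_n=\xi_n+O(1),\quad
h_n=\alpha\xi_n+O(1),\quad h_{n+1}=(\alpha+1)\xi_n+O(1).
\end{equation}
For $n\ge1$ we also have $\mu\xi_n\le h_n\le C\xi_n$. Because $\xi_n$ is a geometric sequence, for $x>0$
\begin{equation}\label{geo}
\sum_{n=-\infty}^\infty\xi_ne^{-x\xi_n}\le\frac Cx,\qquad \sum_{n\ge0}e^{-x\xi_n}\le\frac C{\sqrt x}.
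\end{equation}
The first bound follows by comparison with an integral, and the second from $e^{-y}\le y^{-1/2}$. We work in a sector $0\le\arg k\le\varphi$, with $\varphi>0$ small and fixed, and proceed in four steps.

1. \emph{The denominator.} Eq.~(\ref{geo}) gives $|xZ'(x)|\le C$ for $|\arg x|\le\pi/4$. Hence $|Z(x)-Z(x')|\le C|\ln(x/x')|$ there. Since $Z(|x|)\ge1$, we have $|Z(\beta k)|\ge\frac12$ in the sector if $\varphi$ is small.

Write $Z_\rho=Z(\beta/\rho)$, $y=|k|\rho$ and $\ell=1+|\ln y|$. Then $|Z(\beta k)-Z_\rho|\le C\ell$, and so $Z_\rho\le C\ell\,|Z(\beta k)|$. It follows that
\begin{equation}\label{den}
\left|\frac1{Z(\beta k)}-\frac1{Z_\rho}\right|\le\frac{C\ell^2}{Z_\rho^2}.
\end{equation}
Moreover, $Z(x)$ differs from the number of levels with $xh_n\le1$ by at most $\sum_{xh_n\le1}xh_n+\sum_{xh_n>1}(xh_n)^{-1}$. This is bounded, because the levels grow geometrically. Thus
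\begin{equation}\label{Zlog}
Z_\rho=\gamma^{-1}\ln(\rho/\beta)+O(1).
\end{equation}

2. \emph{The numerator.} Define
\begin{equation}\label{Uinf}
U_\infty(k)=\frac1{\sinh\gamma}\sum_{n=-\infty}^\infty\xi_n\left(e^{-\alpha\beta k\xi_n}-e^{-(\alpha+1)\beta k\xi_n}\right)\sin\xi_nk\tau .
\end{equation}
For small $\varphi$ the decay of the exponentials dominates the growth of the sines, in $U$ as well as in $U_\infty$. Both functions are then analytic in the sector, and $U$ decays exponentially at infinity. They satisfy
\begin{equation}\label{num}
|U|+|U_\infty|\le C|k|^{-1},\qquad |U-U_\infty|\le C|k|^{-1/2}.
\end{equation}
The first bound follows from Eqs.~(\ref{gb}) and (\ref{geo}), and it implies the second for $|k|\ge1$. For $|k|\le1$ we use the form
\begin{equation}
U=\sum_{n\ge0}F_{n+1}\left(e^{-\beta kh_n}-e^{-\beta kh_{n+1}}\right)\sin v_nk\tau-Z(\beta k)\sin v_0k\tau .
\end{equation}
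Dropping the $O(1)$ terms of Eq.~(\ref{asym}) changes the $n$th summand by at most $C(1+|k|\xi_n)e^{-\mu|k|\xi_n}$. By Eq.~(\ref{geo}) these changes add up to at most $C|k|^{-1/2}$. The term $Z\sin v_0k\tau$ is bounded, and so is the part of Eq.~(\ref{Uinf}) with $n<0$. This proves Eq.~(\ref{num}).

3. \emph{The integral.} For real $k$ we have $\sin k\rho=\im\sigma(k\rho)$, where $\sigma(z)=e^{iz}-e^{-z}$. In the sector, the function $\sigma(k\rho)U/Z$ is analytic, bounded near the origin and exponentially small at infinity. We may therefore move its integral to the ray $\arg k=\varphi$. On this ray, for each $j\ge0$,
\begin{equation}
|\rho^j\partial_\rho^j\sigma(k\rho)|\le C_j\,ye^{-\mu y},\qquad
\left|\frac U{Z(\beta k)}-\frac{U_\infty}{Z_\rho}\right|\le\frac{C\ell^2}{|k|Z_\rho^2}+\frac C{|k|^{1/2}},
\end{equation}
where the second bound combines Eqs.~(\ref{den}) and (\ref{num}). The product of the two bounds integrates to $O(Z_\rho^{-2})+O(\rho^{-1/2})$. Differentiating under the integral first, and then replacing $U/Z$ by $U_\infty/Z_\rho$, we obtain
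\begin{equation}\label{Ij}
\partial_\rho^jI=\frac{\partial_\rho^jI_\infty}{Z_\rho}+O\!\left(\frac1{\rho^j\ln^2(\rho/\beta)}\right),\qquad
I_\infty(\rho)=\im\int_{\arg k=\varphi}dk\,\sigma(k\rho)U_\infty(k).
\end{equation}

4. \emph{The leading term.} By Eq.~(\ref{geo}) we may integrate the series (\ref{Uinf}) term by term along the ray. Each term can then be returned to the real axis, where $\int_0^\infty e^{-ak}\sin k\rho\,dk=\rho/(\rho^2+a^2)$ for ${\rm Re}\,a>0$. With
\begin{equation}
z_-=\alpha\beta-i\tau,\qquad z_+=(\alpha+1)\beta-i\tau,
\end{equation}
this gives
\begin{equation}
I_\infty=\frac1{\sinh\gamma}\,\im\sum_{n=-\infty}^\infty\left\{\frac{\rho\xi_n}{\rho^2+\xi_n^2z_-^2}-\frac{\rho\xi_n}{\rho^2+\xi_n^2z_+^2}\right\}.
\end{equation}
Each fraction equals $1/\{2z\cosh((n+1)\gamma+\zeta)\}$, where $\zeta=\ln(z/2\rho)$ is the principal logarithm and $|\im\zeta|<\pi/2$. In this strip Poisson summation reads
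\begin{equation}
\sum_n\frac1{\cosh(n\gamma+\zeta)}=\frac\pi\gamma\sum_m\frac{e^{2\pi im\zeta/\gamma}}{\cosh(\pi^2m/\gamma)} .
\end{equation}
Hence $I_\infty=\pi\Psi/(2\gamma\sinh\gamma)$, where
\begin{equation}\label{Psi}
\Psi(\rho,\tau)=\im\sum_{m=-\infty}^\infty\frac1{\cosh(\pi^2m/\gamma)}
\left\{\frac1{z_-}\Big(\frac{z_-}{2\rho}\Big)^{2\pi im/\gamma}-\frac1{z_+}\Big(\frac{z_+}{2\rho}\Big)^{2\pi im/\gamma}\right\}.
\end{equation}
This is a smooth function of $\ln\rho$ with period $\gamma$. Inserting Eqs.~(\ref{I}), (\ref{Zlog}) and (\ref{Ij}), for $j=0,1,2$, into Eq.~(\ref{EE}) yields our last result.

\medskip
\noindent{\bf Result 4.} \emph{For the q-field at temperature $1/\beta>0$, at fixed $\tau$ and as $\rho\to\infty$,}
\begin{equation}\label{tail}
[E_i,E_j]=[B_i,B_j]=\frac{-i}{\sinh\gamma\,\ln(\rho/\beta)}\,(\partial_i\partial_j-\delta_{ij}\nabla^2)\frac{\Psi(\rho,\tau)}\rho+O\!\left(\frac1{\rho^3\ln^2(\rho/\beta)}\right).
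\end{equation}
\medskip

The leading term is present for every $\tau\neq0$. For the field components along $\brho$ it equals
\begin{equation}
\frac{-2i\,(\Psi-\rho\,\partial_\rho\Psi)}{\rho^3\,\sinh\gamma\,\ln(\rho/\beta)} .
\end{equation}
The average of $\Psi-\rho\,\partial_\rho\Psi$ over a period of $\ln\rho$ is the $m=0$ term of Eq.~(\ref{Psi}),
\begin{equation}
\Psi_0(\tau)=\frac\tau{\alpha^2\beta^2+\tau^2}-\frac\tau{(\alpha+1)^2\beta^2+\tau^2},
\end{equation}
which vanishes only at $\tau=0$. The order $1/(\rho^3\ln\rho)$ is therefore exact. The $m=0$ part of Eq.~(\ref{tail}) has the angular form $3\hat\rho_i\hat\rho_j-\delta_{ij}$ of a dipole field. It builds up in a time fixed by $\beta$ and $\gamma$, whatever the distance.

\section{Concluding remarks}

We have obtained the field commutators left open in Ref.~\cite{Swamy}, for all components, arbitrary linear polarization bases and occupations which depend on the wave vector. For homogeneous product states we have also found every correlation function at infinite volume. The operator character of the commutator and the failure of Wick's theorem both disappear in this limit.

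What survives of the deformation is a sequence of propagation speeds, with weights that depend on the state. The vacuum selects one speed and is an ordinary Maxwell vacuum. Any nonzero finite density of photons destroys the light cone of the q-field, and in thermal equilibrium the violation is given by Eq.~(\ref{tail}). Result 3 shows that no other regular choice of the algebra and the Hamiltonian can repair this.

The scope of these statements should be kept in mind. They concern commuting modes without sources, and convergence is meant in the sense of correlation functions. Our homogeneous states exclude condensates, in which the occupation of a fixed wave vector grows with the volume. We have defined ${\bf E}(t)$ by Heisenberg evolution of the field at $t=0$, and for a deformed Hamiltonian this differs from $-\partial{\bf A}/\partial t$. Results 2--4 hold equally for ${\bf B}=\nabla\times{\bf A}$, which is free of this ambiguity. Complex values of $q$, and deformations which couple different modes, require a separate analysis.

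\end{document}
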